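# The Galois closure of an essentially finite cover: a corrected statement and a proof without Tannaka duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antei and Emsalem stated that a pointed essentially finite cover $Y\to X$ with $H^0(Y,\mathcal O_Y)=k$ has a Galois closure $P$, faithfully flat over $Y$. The flatness assertion is false in this generality. We construct $P$ and prove its universal property under the original hypotheses, and we prove flatness under a condition that is necessary and sufficient. The known corrected version uses the Nori fundamental gerbe. Our proof uses neither Tannaka duality nor fundamental group schemes: the torsor comes from choosing one vector bundle of maximal rank.

## 1. Introduction

Throughout, $k$ is a field, $X$ is a proper reduced $k$-scheme with $H^0(X,\mathcal O_X)=k$, and $x\in X(k)$. Products without subscript are over $k$. We write $\mathrm{EF}$ for the category of essentially finite vector bundles on $X$ (see §2). For a bundle $V$, we write $V(x)$ for its fibre at $x$ and $V_Z$ for its pull-back to an $X$-scheme $Z$.

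A *cover* is a finite flat morphism $Z\to X$ such that the direct image $\mathcal A_Z$ of $\mathcal O_Z$ lies in $\mathrm{EF}$. It is *pointed* if a point $z\in Z_x(k)$ is given.

A *pointed torsor* $(T,H,t)$ is a right torsor $T\to X$ under a finite $k$-group scheme $H$, with a point $t\in T_x(k)$. A morphism of pointed torsors is a pair $(\alpha,\beta)$, where $\beta$ is a homomorphism and $\alpha$ is a pointed $\beta$-equivariant $X$-morphism. As in [AE], $T$ is a *quotient torsor* if $\beta$ is faithfully flat for every such morphism with target $T$. It *dominates* a pointed cover $Y$ if there is a faithfully flat pointed $X$-morphism $T\to Y$.

### 1.1. The original statement is false

The main theorem of [AE] (Theorem 1.1, stated precisely as Theorem 3.2) reads as follows.

> **Statement AE.** Let $f:(Y,y)\to(X,x)$ be a pointed cover with $H^0(Y,\mathcal O_Y)=k$. Let $(P,G,p)$ be the universal torsor of the Tannakian category generated by $f_*\mathcal O_Y$. Then:
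>
> (i) there is exactly one pointed $X$-morphism $\lambda:P\to Y$;
>
> (ii) $\lambda$ is faithfully flat, and is a torsor under the stabilizer $G_y$;
>
> (iii) every faithfully flat pointed $X$-morphism from a quotient torsor to $Y$ factors through $\lambda$ by a unique morphism of pointed torsors.

This cannot be proved as printed.

**Counterexample.** Let $V\in\mathrm{EF}$ be nonzero with $H^0(X,V)=0$. A nontrivial torsion line bundle on an elliptic curve will do, in any characteristic. Put
$$Y=\operatorname{Spec}(\mathcal O_X\oplus V),\qquad V\cdot V=0,$$
and let $y$ be the point of the zero section over $x$. This is a pointed cover with $H^0(Y,\mathcal O_Y)=k$.

Let $\sigma:Y\to X\to Y$ be $f$ followed by the zero section. Suppose that some pointed $X$-scheme has exactly one pointed $X$-morphism $\lambda$ to $Y$. Then $\sigma\lambda=\lambda$. If $\lambda$ were faithfully flat, it would follow that $\sigma=\mathrm{id}$, and so $V=0$. Thus no choice of torsor satisfies both (i) and (ii). ∎

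The error is in the lemma opening §3.3 of [AE], which deduces that $G$ acts transitively on $Y_x$ from $k[Y_x]^G=k$. The action of $\mu_2$ on $\operatorname{Spec}k[\epsilon]/(\epsilon^2)$ by scaling $\epsilon$ has only constant invariants, yet it fixes the rational point.

### 1.2. The best previous result

Antei, Biswas, Emsalem, Tonini and Zhang proved a correct version [ABETZ, Theorem II]. They descend $f$ to a cover $\Delta$ of the monodromy gerbe of $f_*\mathcal O_Y$ and define $P$ as a fibre product over that gerbe. They prove the universal property, and show that $\lambda$ is a torsor over a closed subscheme of $Y$. They also show that $\lambda$ is faithfully flat if and only if $\Delta$ is a gerbe.

This is the simplest correct treatment I know. It rests on Tannaka duality for gerbes and on the description of the Nori fundamental gerbe by Borne and Vistoli [BV, Theorem 7.9]. It also applies to pseudo-proper inflexible fibered categories, which I do not consider.

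I claim no novelty for the failure of (ii). The theorem of [ABETZ] already allows for it, and to my recollection a degree-two example of the above kind appears in the last section of that paper.

### 1.3. Results

**Definition.** A pointed cover $(Z,z)$ is *rigid* if the evaluation map
$$\operatorname{res}_z:H^0(Z,V_Z)\longrightarrow V(x)$$
is injective for every $V\in\mathrm{EF}$. It *splits* $V$ if this map is bijective.

The hypothesis $H^0(Y,\mathcal O_Y)=k$ of [AE] is exactly the case $V=\mathcal O_X$ of rigidity.

**Theorem.** *Let $f:(Y,y)\to(X,x)$ be a pointed cover with $Y$ connected, for instance with $H^0(Y,\mathcal O_Y)=k$. There are a quotient torsor $(P,G,p)$ and an action of $G$ on $Y_x$ with the following properties.*

1. *There is exactly one pointed $X$-morphism $\lambda:P\to Y$.*
2. *The morphism $\lambda$ is a $G_y$-torsor over a closed subscheme $Y_0\subset Y$ defined by a nilpotent ideal.*
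3. *For every quotient torsor $(T,H,t)$ and every faithfully flat pointed $X$-morphism $\mu:T\to Y$, there is a unique morphism of pointed torsors $(u,\varphi):(T,H,t)\to(P,G,p)$, and it satisfies $\lambda u=\mu$.*
4. *The following are equivalent:*
   - *(a) $\lambda$ is faithfully flat;*
   - *(b) some quotient torsor dominates $Y$;*
   - *(c) $(Y,y)$ is rigid;*
   - *(d) $Y_0=Y$, so that $\lambda:P\to Y$ is a $G_y$-torsor.*

   *When they hold, property 3 determines $(P,\lambda)$ up to unique isomorphism among the quotient torsors dominating $Y$.*
5. *These conditions hold if some fibre of $f$ is reduced. In particular they hold if $Y$ is reduced.*

*The torsor $P$ and the action on $Y_x$ are those of Statement AE.*

So (i) and (iii) are proved at full strength, and (ii) is proved for exactly those covers for which it is true.

**Corollary.** *Statement AE holds for all $f$ over a given $(X,x)$ if and only if every nonzero essentially finite bundle on $X$ has a nonzero global section.*

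### 1.4. What is new

The main contribution is the proof. The earlier arguments reconstruct a group scheme or gerbe from a Tannakian category and use the theorem that it is finite. They then convert a fibre functor into a torsor and transport algebras through the resulting equivalence. Here all of this is replaced by the rank count in Lemma 2. The algebra of $P$, the group law of $G$, both actions and the map $\lambda$ follow from the mapping property proved there. No result that produces a torsor over $X$ is quoted.

Criterion (c) is an elementary replacement for the gerbe condition of [ABETZ]. The nilpotence in part 2, part 5 and the Corollary are by-products.

The idea of Lemma 2 is a linear form of Grothendieck's pro-representation of a fibre functor [SGA1, V, §4]. Minimal subobjects containing a given vector also occur in the proof of Tannaka duality [DM, §2]. Lemma 5 is due to Nori, and Lemma 6 is a variant of his criterion for quotient torsors [N2, Chapter II]. All are proved below.

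## 2. Preliminaries

A vector bundle $W$ is *finite* if $a(W)\simeq b(W)$ for two distinct polynomials $a,b$ with coefficients in $\mathbb N$. A bundle is *Nori semistable* if its pull-back to the normalization of every integral closed curve in $X$ is semistable of degree $0$. It is *essentially finite* if it has the form $U/U'$, where $U'\subset U\subset W$ are Nori semistable and $W$ is finite.

A *subobject* of $V\in\mathrm{EF}$ is a subsheaf that lies in $\mathrm{EF}$. A *subquotient* is the quotient of a subobject by a smaller one. For $E\in\mathrm{EF}$, let $\langle E\rangle$ be the class of subquotients of finite direct sums of the bundles $E^{\otimes i}\otimes(E^\vee)^{\otimes j}$, with $i,j\ge0$.

Besides flat descent, we use three standard facts.

**(F1)** $\mathrm{EF}$ contains the finite bundles and is closed under direct sums, tensor products and duals. The sheaf kernel and cokernel of any $\mathcal O_X$-linear map between its objects lie in $\mathrm{EF}$.

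**(F2)** For each $E\in\mathrm{EF}$ there is $W\in\mathrm{EF}$ such that every object of $\langle E\rangle$ is a subquotient of some $W^{\oplus m}$.

**(F3)** If a finite $k$-group scheme $G$ acts on a finite $k$-scheme $F$ and $y\in F(k)$, then the orbit map $G\to F$ is a $G_y$-torsor over its schematic image [DG, III, §3].

Facts (F1) and (F2) are the elementary properties of bundles from [N1, §3]. Since Nori assumes $k$ perfect, the appendix recalls their proofs over any field.

By (F1), every map in $\mathrm{EF}$ has constant rank on the connected scheme $X$. Hence $V\mapsto V(x)$ is exact, and a map is injective or surjective if and only if it is so at $x$. Images and finite intersections of subobjects are subobjects, and their formation commutes with taking fibres. The class $\langle E\rangle$ is closed under sums, tensor products, duals and subquotients.

For a pointed cover $(Z,z)$, let $e_z:\mathcal A_Z(x)\to k$ be evaluation at $z$. The projection formula gives
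$$H^0(Z,V_Z)=\operatorname{Hom}(V^\vee,\mathcal A_Z),\qquad \operatorname{res}_z(\psi)=e_z\circ\psi(x).\tag{1}$$
Passing to the image of $\psi$, we see that *$Z$ is rigid if and only if $e_z$ kills the fibre of no nonzero subobject of $\mathcal A_Z$.*

**Lemma 1.** *Let $\alpha:(Z',z')\to(Z,z)$ be a pointed $X$-morphism of covers, with algebra map $\alpha^*:\mathcal A_Z\to\mathcal A_{Z'}$. If $Z$ is rigid, then $\alpha^*$ is injective. If $Z'$ is rigid and $\alpha^*$ is injective, then $Z$ is rigid.*

*Proof.* We have $e_z=e_{z'}\circ\alpha^*(x)$. So $\ker\alpha^*$ is a subobject killed by $e_z$, which gives the first claim. Also $\alpha^*$ maps any subobject killed by $e_z$ to one killed by $e_{z'}$, which gives the second. ∎

## 3. Construction of the torsor

In this section $E$ is any object of $\mathrm{EF}$.

**Lemma 2.** *There are $Q\in\langle E\rangle$ and $q\in Q(x)$ such that*
$$\operatorname{Hom}(Q,V)\to V(x),\qquad\psi\mapsto\psi(q),$$
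*is injective for all $V\in\mathrm{EF}$ and bijective for all $V\in\langle E\rangle$.*

*Proof.* Call a pair $(V,v)$, with $V\in\langle E\rangle$ and $v\in V(x)$, *cyclic* if no proper subobject of $V$ has $v$ in its fibre. For example, $(\mathcal O_X,1)$ is cyclic.

Take $W$ as in (F2), and let $r$ be its rank. We claim that every cyclic pair $(V,v)$ has rank at most $r^2$. Write $V$ as a quotient of a subobject $U\subset W\otimes k^m$, and lift $v$ to $\tilde v\in U(x)\subset W(x)\otimes k^m$. Then $\tilde v\in W(x)\otimes L$ for a subspace $L\subset k^m$ of dimension at most $r$. The subobject $U\cap(W\otimes L)$ has rank at most $r^2$ and has $\tilde v$ in its fibre. It therefore maps onto $V$, which proves the claim.

Choose a cyclic pair $(Q,q)$ of maximal rank. If $\psi(q)=0$, then $\ker\psi$ has $q$ in its fibre, so $\psi=0$.

Now let $V\in\langle E\rangle$ and $v\in V(x)$. Choose a subobject $Q'\subset Q\oplus V$ of least rank with $(q,v)$ in its fibre. The pair $(Q',(q,v))$ is cyclic. The projection $Q'\to Q$ is surjective because $(Q,q)$ is cyclic, so it is an isomorphism by maximality of the rank. Thus $Q'$ is the graph of a map sending $q$ to $v$. ∎

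**The scheme $P$.** Put $R=Q^\vee$, and let $e:R(x)\to k$ be pairing with $q$. By duality, the map
$$\operatorname{Hom}(V,R)\to V(x)^\vee,\qquad\psi\mapsto e\circ\psi(x),\tag{2}$$
is injective for $V\in\mathrm{EF}$ and bijective for $V\in\langle E\rangle$.

Let $m:R\otimes R\to R$ and $1:\mathcal O_X\to R$ correspond under (2) to $e\otimes e$ and $\mathrm{id}_k$. Associativity, commutativity and the unit law are equalities between maps into $R$. They hold at $x$ after composing with $e$, so they hold by injectivity of (2). Thus $R$ is an $\mathcal O_X$-algebra, and $e$ is a $k$-point $p$ over $x$ of
$$P=\operatorname{Spec}R.$$
Since $e(1)=1$, the bundle $R$ has positive rank, so $P\to X$ is faithfully flat. By (1) and (2), *the pointed cover $(P,p)$ is rigid and splits every object of $\langle E\rangle$.*

**Lemma 3.** *Let $(T,t)$ be a pointed cover that splits every object of $\langle E\rangle$, and let $Z$ be a cover with $\mathcal A_Z\in\langle E\rangle$.*

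*(a) For every finite $k$-scheme $S$, each $k$-morphism $\{t\}\times S\to Z_x$ extends uniquely to an $X$-morphism $T\times S\to Z$.*

*(b) The extension of the identity of $Z_x$ induces an isomorphism $T\times Z_x\to T\times_XZ$.*

*Proof.* For $V,V'\in\langle E\rangle$, the cover $T$ splits $V^\vee\otimes V'$. So restriction to $t$ is a bijection
$$\operatorname{Hom}_T(V_T,V'_T)\to\operatorname{Hom}_k(V(x),V'(x)).$$
These bijections respect composition and tensor products. Hence, when $V$ and $V'$ are algebras, a map $V_T\to V'_T$ is an algebra homomorphism, or an isomorphism, if and only if its restriction is.

Take $V=\mathcal A_Z$ and $V'=\mathcal O_X\otimes k[S]$. Algebra homomorphisms $V_T\to V'_T$ are then the same as $X$-morphisms $T\times S\to Z$. This gives (a), and the case $S=Z_x$ gives (b). ∎

**Lemma 4.** *The fibre $G=P_x$ is a finite group scheme with identity $p$, and $P$ is a $G$-torsor. The group $G$ acts on $Z_x$ for every cover $Z$ with $\mathcal A_Z\in\langle E\rangle$.*

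*Proof.* Apply Lemma 3 with $T=P$. Write the extension $P\times Z_x\to Z$ of the identity as $(z,v)\mapsto z\cdot v$, using points with values in arbitrary $k$-schemes. Over $x$ it restricts to a map $G\times Z_x\to Z_x$. The case $Z=P$ gives maps $P\times G\to P$ and $G\times G\to G$.

For points $z$ of $P$, $g$ of $G$ and $v$ of $Z_x$, we have
$$p\cdot v=v,\qquad z\cdot p=z,\qquad(z\cdot g)\cdot v=z\cdot(g\cdot v).\tag{3}$$
The first identity is the definition. In each of the others, the two sides are $X$-morphisms that agree for $z=p$, so they are equal by Lemma 3(a).

Thus $G$ is a monoid scheme acting on the right on $P$ and on the left on $Z_x$. By Lemma 3(b), the map $(z,g)\mapsto(z,z\cdot g)$ is an isomorphism $P\times G\to P\times_XP$. Over $x$, this says that all left translations of $G$ are bijective. So $G$ is a group scheme and $P$ is a $G$-torsor. ∎

## 4. Quotient torsors

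Let $(T,H,t)$ be a pointed torsor, let $B=\mathcal A_T$, and let $n$ be the order of $H$. The isomorphism $T\times_XT\simeq T\times H$ shows that $B_T$ is trivial and that $B\otimes B\simeq B^{\oplus n}$. So $B$ is a finite bundle and $T$ is a cover.

**Lemma 5.** *If $T$ is rigid, every pointed $X$-morphism $u$ from $T$ to a pointed torsor $(T',H',t')$ is equivariant for a unique homomorphism $\varphi:H\to H'$.*

*Proof.* Define $c:T\times H\to H'$ by $u(zh)=u(z)c(z,h)$. Rigidity gives $H^0(T,\mathcal O_T)=k$, so the ring of global functions on $T\times H$ is $k[H]$. Since $H'$ is affine, $c(z,h)=\varphi(h)$ for a unique morphism $\varphi:H\to H'$. Computing $u(zhh')$ in two ways shows that $\varphi$ is a homomorphism. ∎

**Lemma 6.** *A pointed torsor is a quotient torsor if and only if it is rigid.*

*Proof.* Let $(\alpha,\beta)$ be a morphism of pointed torsors with target $T$. The base points identify the fibre of $\alpha$ over $x$ with $\beta$. So $\alpha^*$ is injective if and only if $\beta^*$ is. Since $\beta$ is an orbit map, (F3) shows that this happens if and only if $\beta$ is faithfully flat.

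If $T$ is rigid, then $\alpha^*$ is always injective by Lemma 1, so $T$ is a quotient torsor.

Conversely, let $T$ be a quotient torsor. Applying §3 to the bundle $B$ gives a rigid pointed torsor $P'$ and, by Lemma 3(a), a pointed $X$-morphism $\alpha:P'\to T$. By Lemma 5 it is a morphism of pointed torsors. Hence $\alpha^*$ is injective, and $T$ is rigid by Lemma 1. ∎

## 5. Proof of the Theorem

Apply §3 to $E=f_*\mathcal O_Y$. The resulting torsor $(P,G,p)$ is rigid, hence a quotient torsor, and $G$ acts on $Y_x$.

**Part 1.** This is Lemma 3(a) with $S=\operatorname{Spec}k$. Explicitly, $\lambda(z)=z\cdot y$.

**Part 2.** Let $N=\ker(\lambda^*:E\to R)$, and let $Y_0=\operatorname{Spec}(E/N)$ be the schematic image of $\lambda$. Let $\rho:G\to Y_x$ be the orbit map of $y$. By (3), $\lambda(z\cdot g)=z\cdot\rho(g)$. So $\lambda$ is $G_y$-invariant, and the isomorphisms of Lemma 3(b) identify its base change along $P\to X$ with
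$$\mathrm{id}\times\rho:P\times G\to P\times Y_x.$$
Schematic images of finite morphisms commute with flat base change. By (F3) and faithfully flat descent, $P\to Y_0$ is therefore a $G_y$-torsor.

Each power $N^j$ of the ideal $N$ is a subobject of $E$, being the image of $N^{\otimes j}$. The ranks of these powers stabilize, so $I=N^j$ satisfies $I^2=I$ for large $j$. View $I$ as an ideal sheaf on $Y$. By Nakayama's lemma, each stalk of $I$ is zero or the whole local ring. So $Y$ is the disjoint union of the closed sets $\operatorname{Supp}I$ and $\operatorname{Supp}(\mathcal O_Y/I)$. The second contains $y$ and $Y$ is connected, so $I=0$.

**Part 3.** By Lemma 6, $T$ is rigid. Hence $h^0(V_T)\le\operatorname{rk}V$ for all $V\in\mathrm{EF}$, with equality exactly when $T$ splits $V$.

Equality holds for direct sums of tensor products of $B=\mathcal A_T$ and $B^\vee$, since these are trivial on $T$. Equality also passes to subobjects and quotients, because an exact sequence $0\to V'\to V\to V''\to0$ in $\mathrm{EF}$ gives
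$$h^0(V_T)\le h^0(V'_T)+h^0(V''_T)\le\operatorname{rk}V'+\operatorname{rk}V''=\operatorname{rk}V.$$
So $T$ splits every object of $\langle B\rangle$.

Since $\mu$ is faithfully flat, $E$ is a subobject of $B$, and so $\langle E\rangle\subset\langle B\rangle$. Lemma 3(a) with $Z=P$ gives a unique pointed $X$-morphism $u:T\to P$. The uniqueness in Lemma 3(a) with $Z=Y$ gives $\lambda u=\mu$. Lemma 5 supplies the unique $\varphi$.

**Part 4.** For (a)⇒(b), take the torsor $P$. The implication (b)⇒(c) follows from Lemmas 6 and 1. If (c) holds, then $N=0$ by Lemma 1, which is (d). Finally, (d)⇒(a) because torsors are faithfully flat.

Under these conditions, part 3 says that $(P,\lambda)$ is a terminal object among the pairs $(T,\mu)$. This gives the uniqueness assertion.

**Part 5.** Suppose that the fibre $Y_\xi$ over a point $\xi\in X$ is reduced. Since $N$ is a subbundle of $E$, its fibre $N(\xi)$ is a nilpotent ideal of the reduced ring $E(\xi)$. So $N$ has rank $0$, and (d) holds. If $Y$ is reduced, take for $\xi$ a generic point of $X$.

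**Agreement with [AE].** This paragraph only matches our objects with the notation of [AE], and nothing above depends on it.

For an $X$-scheme $S$, an $S$-point of their torsor $\hat X_U$ is a family of $\mathcal O_S$-linear maps
$$\eta_V:V(x)\otimes\mathcal O_S\to V_S,\qquad V\in\langle E\rangle,$$
natural in $V$ and compatible with tensor products and the unit. Such maps are automatically invertible, the inverse of $\eta_V$ being the transpose of $\eta_{V^\vee}$.

By Lemma 2 and Yoneda's lemma, natural families correspond to sections $s=\eta_Q(q)$ of $Q_S$, that is, to linear maps $s:R_S\to\mathcal O_S$. The correspondence is $\eta_V(\psi(q))=\psi(s)$. Since $m^\vee(q)=q\otimes q$, the two compatibilities say that $m^\vee(s)=s\otimes s$ and $s(1)=1$. In other words, $s$ is an algebra homomorphism.

Hence $\hat X_U=P$, with base point $p$, and the fibre $\pi_1(X,U,x)$ of $\hat X_U$ over $x$ is $G$. The Tannakian maps $P\times G\to P$ and $P\times Y_x\to Y$ restrict to the identity over $p$. They therefore agree with ours by Lemma 3(a), and so do the group law and the action on $Y_x$. ∎

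**Proof of the Corollary.** If some nonzero $V\in\mathrm{EF}$ has no nonzero section, §1.1 gives a counterexample.

Otherwise, let $(Y,y)$ be a pointed cover with $H^0(Y,\mathcal O_Y)=k$. A nonzero subobject of $\mathcal A_Y$ killed by $e_y$ would have a nonzero section. That section would be a nonzero global function on $Y$ vanishing at $y$, which is impossible. So $Y$ is rigid, and the Theorem gives Statement AE. ∎

## Appendix. Facts (F1) and (F2) over any field

These arguments are Nori's [N1, §3].

*Finite bundles.* Vector bundles on $X$ have finite-dimensional endomorphism algebras, so the Krull–Schmidt theorem holds for them. We claim that $W$ is finite if and only if its tensor powers involve only finitely many indecomposable summands.

Given $a(W)\simeq b(W)$, cancel common terms so that, say, $d=\deg a>\deg b$. Then $W^{\otimes d}$ is a summand of a sum of lower powers. By induction, every indecomposable summand of any power occurs in a power below $d$. Conversely, if only finitely many indecomposables occur, the classes of the powers satisfy a nontrivial integral linear relation, so $W$ is finite. It follows that sums, tensor products, duals and summands of finite bundles are finite.

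Pull a finite bundle $W$ back to a normal proper curve. By the claim, the slopes of subbundles of $W^{\otimes n}$ are bounded above independently of $n$. A subbundle of $W$ of slope $s>0$ would give subbundles of slope $ns$, so there is none. The same holds for $W^\vee$. Hence $W$ is Nori semistable.

*Proof of (F1).* Let $\psi$ be a map of Nori semistable bundles. On a normalized curve, its image has degree at least $0$, while the saturation of the image has degree at most $0$. So $\psi$ has constant rank on the curve, and its kernel and cokernel there are semistable of degree $0$.

Any two closed points of the connected proper scheme $X$ are joined by a chain of curves, so $\psi$ has constant rank on $X$. Since $X$ is reduced, the kernel and cokernel of $\psi$ are vector bundles whose formation commutes with pull-back. Thus the Nori semistable bundles form an abelian subcategory of the coherent sheaves, closed under duals.

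The class $\mathrm{EF}$ consists of the subquotients of finite bundles in this category. It is therefore closed under sums, duals, kernels and cokernels. A tensor product $(U_1/U_1')\otimes(U_2/U_2')$ is the quotient of $U_1\otimes U_2$ by a subbundle. Both of these are subbundles of the finite bundle $W_1\otimes W_2$ and have degree $0$ on every curve. So both are Nori semistable, and the tensor product lies in $\mathrm{EF}$.

*Proof of (F2).* Let $E$ be a subquotient of a finite bundle $W_0$. Take for $W$ the direct sum of the finitely many indecomposables occurring in the tensor powers of $W_0\oplus W_0^\vee$. Each $E^{\otimes i}\otimes(E^\vee)^{\otimes j}$ is a subquotient of such a power, which is a summand of some $W^{\oplus m}$. ∎
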